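\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Fix}{\textnormal{Fix}}
\newcommand{\inn}{\textnormal{in}}
\newcommand{\out}{\textnormal{out}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}

\begin{document}

\begin{center}
{\large\bf Switching in simple heteroclinic networks:\\ an exact criterion and infinite switching}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider heteroclinic networks whose equilibria have real, simple eigenvalues. We give a necessary and sufficient condition for switching along a connection. It applies to every linear global map and to a wide class of nonlinear ones, and it determines exactly which incoming and outgoing connections can be combined. We then show that outside this class there is no general obstruction to switching. Every strongly connected graph without one- and two-cycles is realized, robustly and by a cubic vector field, as a simple network of type $Z$ with infinite switching. For a cyclic graph the network is asymptotically stable.
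\end{abstract}

\section{Introduction}

A heteroclinic network consists of finitely many equilibria and of connecting trajectories that form cycles. A nearby trajectory pauses at one equilibrium after another, and its itinerary is a path in the network. The study of switching asks which paths occur. There is switching along a connection if every way of arriving at that connection can be combined with every way of leaving it. There is infinite switching if every infinite path occurs.

Complex eigenvalues are a well-known source of switching, see Aguiar et al.\ \cite{ACL}, Kirk et al.\ \cite{Kirk} and Rodrigues \cite{Rod}. Homburg and Knobloch \cite{HK} construct robust homoclinic networks in $\R^5$ with switching, one of them asymptotically stable.

For simple networks, whose eigenvalues are real and simple, the known general results are negative. They start from the network of Kirk and Silber \cite{KS}, in which two cycles share a connection. Aguiar \cite{Aguiar} excludes switching along this connection in replicator dynamics. The main theorem of Castro and Lohse \cite{CL} excludes it along any common connection whose global map takes the plane of two incoming directions to the plane of two outgoing directions. Their proof uses linear global maps, and they leave aside the necessity of their condition for general global maps. Castro and Garrido-da-Silva \cite{CG} exclude infinite switching for quasi-simple networks whose global maps are rescaled permutations, and they count the networks of type $Z$ among these. Bick and Lohse \cite{BL} give a recent account of the subject.

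We first replace the sufficient condition of \cite{CL} by an exact one. The derivative of the global map matches directions at the two ends of the connection, and this attaches a ratio of eigenvalues to each incoming and each outgoing connection. Apart from matched pairs, for which a sign decides, two connections can be combined precisely when the outgoing ratio is less than the incoming one (Theorem \ref{criterion}). There is no restriction on the dimension, the number of connections, the signs of the transverse eigenvalues or the linear part of the global map. We need only a regularity assumption on the nonlinear terms.

It is then natural to ask whether that assumption can be dropped, and whether real simple eigenvalues always rule out infinite switching. Both answers are negative. Every graph covered by the simplex method is the graph of a robust simple network of type $Z$ with infinite switching (Theorem \ref{infinite}). We know of no earlier simple network with infinite switching. The result includes the graph of Kirk and Silber, so the conclusions of \cite{CL} and \cite{CG} do not pass from linear global maps to the flow for all networks of type $Z$. For this type we give an inequality on the eigenvalues under which our criterion does hold for the flow. The examples violate it by an arbitrarily small amount.

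Section \ref{prelim} fixes the terminology. The criterion is proved in Section \ref{common} and the networks with infinite switching are constructed in Section \ref{sec-infinite}. Section \ref{conclusion} contains final remarks.

\section{Preliminaries}\label{prelim}

Let $f$ be a smooth vector field, equivariant under a finite orthogonal group $\Gamma$. As in \cite{CL}, a heteroclinic network of $f$ is \emph{simple} if each connection is of saddle-sink type in a plane $P=\Fix(\Sigma)$, $\Sigma\subset\Gamma$, and the eigenvalues at the nodes are real and simple. The planes of consecutive connections meet in a line through their common node. The eigenvalue along this line is called \emph{radial} and is negative. Eigenvalues in directions outside all these planes are \emph{transverse}. A connection is of \emph{type $Z$} if all $\Sigma$-isotypic components of $P^\perp$ are one-dimensional, and a network is of type $Z$ if all its connections are, see Podvigina \cite{Pod}.

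A \emph{path} is a finite or infinite sequence $\kappa_0,\kappa_1,\dots$ of connections, each starting at the node where the previous one ends. A trajectory \emph{$\eta$-follows} the path if there are times $\tau_0<\tau_1<\dots$ with the following property. During $[\tau_k,\tau_{k+1}]$ the trajectory stays within distance $\eta$ of $\kappa_k$, and at the two endpoints it is within $\eta$ of the initial and the final node of $\kappa_k$, respectively. The path is \emph{shadowed} if it is $\eta$-followed by some trajectory for every $\eta>0$. Following \cite{ACL}, there is \emph{switching along} $\kappa$ if all paths $\kappa',\kappa,\kappa''$ are shadowed, and \emph{infinite switching} if all infinite paths are.

The \emph{simplex method} of Ashwin and Postlethwaite \cite{AP} realizes a directed graph on $n$ vertices without one- and two-cycles through the $\Z_2^n$-equivariant equations
\begin{equation}\label{simplex}
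\dot x_l=x_l\Big(1-|x|^2+\sum_i a_{il}x_i^2\Big),\qquad l=1,\dots,n.
\end{equation}
Here $a_{ll}=0$, and $a_{il}$ is the eigenvalue in the direction $x_l$ at the nodes on the $x_i$-axis.

\section{Switching along common connections}\label{common}

Let $\kappa=[\xi_1\to\xi_2]\subset P$ be a connection of a simple network. As in \cite{CL}, we work in equivariant coordinates in which the flow near $\xi_1$ and $\xi_2$ is linear and diagonal. For non-resonant eigenvalues such coordinates exist and are smooth, by the theorem of Sternberg \cite{St} and averaging over the isotropy group. Except in Proposition \ref{general}(c), $C^1$ coordinates suffice.

Near $\xi_1$ let $u$ be the radial coordinate, with eigenvalue $-r$. Let $w$ be the coordinate along $\kappa$ and $x_1,\dots,x_m$ the others. If $x_i$ is stable we write its eigenvalue as $-c_i$, and if it is unstable we set $c_i=0$. Near $\xi_2$ let $y_1,\dots,y_\ell$ be the unstable coordinates, with eigenvalues $e_j$. We order the coordinates so that
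\[
0\le c_1\le\dots\le c_m,\qquad e_1>\dots>e_\ell>0 .
\]
An incoming connection at $\xi_1$ lies in a half plane $\{\sigma x_\alpha>0\}$ of the $ux_\alpha$-plane, with $\sigma=\pm1$ and $c_\alpha>0$. An outgoing connection at $\xi_2$ is a half axis $\{\sigma'y_\beta>0\}$. We label them $(\alpha,\sigma)$ and $(\beta,\sigma')$.

Points of the cross section $H_1^{\out}=\{w=1\}$ are written $\zeta=(u,x)$. Let $y=\psi(\zeta)$ be the unstable components of the global map from $H_1^{\out}$ to a cross section near $\xi_2$. Since $P$ is invariant, $\psi(u,0)=0$. Since the global map is a diffeomorphism, the $\ell\times m$ matrix $A_0=\mathrm{d}_x\psi(0)$ has rank $\ell$. A \emph{corner} of a matrix is a submatrix formed by its first $j$ rows and first $i$ columns. Put $\|x\|=\max_{c_i>0}|x_i|^{1/c_i}$.

\paragraph{Assumption R:} Near $0$ we have $\psi(\zeta)=A(\zeta)\,(x+g(\zeta))$ with $A$ and $g$ continuous, where
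\begin{itemize}
\item the rank of each corner of $A(\zeta)$ is independent of $\zeta$;
\item $g(\zeta)=o(|\zeta|)$, and $g_i(\zeta)=o(\|x\|^{c_i})$ whenever $c_i>0$, as $\zeta\to0$.
\end{itemize}

This holds for every linear global map, and further cases are given in Subsection \ref{sub-general}. Necessarily $A(0)=A_0$. The next lemma is the classical Bruhat decomposition, with a parameter.

\begin{lemma}\label{bruhat}
Under Assumption R there are continuous matrices $L,B,U$ with $A(\zeta)=L(\zeta)B(\zeta)U(\zeta)$, such that $L$ is lower and $U$ is upper triangular, both with unit diagonal, and row $j$ of $B$ has exactly one non-zero entry $d_j(\zeta)$. This entry lies in column $\pi(j)$, where $\pi$ is injective and depends only on $A_0$.
\end{lemma}

\begin{proof}
Treat the rows in turn. Use the first non-zero entry of the current row to clear the entries to its right by column operations, and those below it by row operations. Such an entry exists because the rank is $\ell$. These operations preserve the ranks of all corners. Hence the pivot of row $j$ is in the first column $i$ for which the $j\times i$ corner has larger rank than the $(j-1)\times i$ corner. This column is independent of $\zeta$. The only divisions are by pivots, so the factors are continuous.
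\end{proof}

We say that $\beta$ is \emph{matched} with $\pi(\beta)$, and define
\[
\lambda^{\out}_\beta=\frac{c_{\pi(\beta)}}{e_\beta},\qquad
\lambda^{\inn}_\alpha=\begin{cases}c_\alpha/e_j&\text{if }\alpha=\pi(j),\\ \infty&\text{if $\alpha$ is not in the image of $\pi$.}\end{cases}
\]

\begin{theorem}\label{criterion}
Under Assumption R, the path $(\alpha,\sigma),\kappa,(\beta,\sigma')$ is shadowed if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $\lambda^{\out}_\beta<\lambda^{\inn}_\alpha$;
\item[(ii)] $\pi(\beta)=\alpha$ and $\sigma'=\sigma\sign d_\beta(0)$.
\end{enumerate}
Thus there is switching along $\kappa$ exactly when every pair of an incoming and an outgoing connection satisfies (i) or (ii).
\end{theorem}

\begin{proof}
Near $\xi_1$ the incoming connection has the form $u=u_0\e^{-rt}$, $x_\alpha=\sigma\e^{-c_\alpha t}$. Follow the linear flow backwards from $\zeta$ and forwards from its image under the global map. We see that the path is shadowed if and only if there are sequences $\zeta\to0$ and $T,S\to\infty$ with $\e^{rT}u\to u_0$ and
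\begin{equation}\label{limits}
\e^{c_iT}x_i\to\sigma\delta_{i\alpha},\qquad \e^{e_jS}y_j\to\sigma'\delta_{j\beta}\qquad\text{for all }i,j,
\end{equation}
where $y=\psi(\zeta)$. Put $\tilde x=U(x+g)$ and $\tilde y=L^{-1}y$, so that
\begin{equation}\label{diag}
\tilde y_j=d_j\,\tilde x_{\pi(j)} .
\end{equation}
By the ordering of the eigenvalues, multiplying $x$ by $U^{\pm1}$ or $y$ by $L^{\pm1}$ does not affect (\ref{limits}). Moreover, $\e^{c_iT}g_i\to0$ whenever $\zeta\to0$ and $\|x\|=O(\e^{-T})$.

Suppose that the path is shadowed. Then $\tilde x$ and $\tilde y$ satisfy (\ref{limits}). If $\pi(\beta)=\alpha$, comparing signs in (\ref{diag}) gives (ii). Otherwise $\tilde x_{\pi(\beta)}$ is of exact order $\e^{-e_\beta S}$ and is $o(\e^{-c_{\pi(\beta)}T})$, so eventually $S/T>\lambda^{\out}_\beta$. If $\alpha=\pi(j)$, then $j\ne\beta$. So $\tilde y_j$ is of exact order $\e^{-c_\alpha T}$ and is $o(\e^{-e_jS})$, whence $S/T<\lambda^{\inn}_\alpha$. This last inequality is trivial if $\alpha$ is unmatched. Thus (i) holds.

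Conversely, assume (i). Fix $\theta\in(\lambda^{\out}_\beta,\lambda^{\inn}_\alpha)$ and put $S=\theta T$, $u=u_0\e^{-rT}$. Let $x^*(\zeta)$ be the vector whose only non-zero components are
\[
x^*_\alpha=\sigma\e^{-c_\alpha T},\qquad x^*_{\pi(\beta)}=\sigma'\e^{-e_\beta S}/d_\beta(\zeta).
\]
Consider the box given by $|x_i|\le2\e^{-c_iT}$ if $c_i>0$, and $|x_i|\le1/T$ if $c_i=0$. On it define
\[
\Phi(x)=U(\zeta)^{-1}x^*(\zeta)-g(\zeta).
\]
As $\theta>\lambda^{\out}_\beta$, we have $\e^{c_iT}\Phi_i\to\sigma\delta_{i\alpha}$ uniformly on the box, and $\Phi_i=o(1/T)$ if $c_i=0$. For large $T$, Brouwer's theorem therefore gives a fixed point. It satisfies the first half of (\ref{limits}) and $\tilde x=x^*$. By (\ref{diag}) and $\theta<\lambda^{\inn}_\alpha$, the second half holds for $\tilde y$, hence for $y$.

In case (ii) the same argument applies if we keep only the component $x^*_\alpha$ and define $S$ by $\e^{-e_\beta S}=|d_\beta(0)|\e^{-c_\alpha T}$.
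\end{proof}

\begin{corollary}\label{count}
Under Assumption R, suppose that $k$ outgoing directions of the network at $\xi_2$ are matched with incoming directions at $\xi_1$. Then at least $k(k-1)/2$ pairs of directions are not shadowed, whatever the signs. In particular, there is no switching along $\kappa$ if $k\ge2$.
\end{corollary}

\begin{proof}
Let $\pi(\beta)=\alpha$ and $\pi(b)=a$ with $b\ne\beta$. Passing from $\alpha$ to $b$ requires $\lambda^{\out}_b<\lambda^{\out}_\beta$, and passing from $a$ to $\beta$ requires $\lambda^{\out}_\beta<\lambda^{\out}_b$.
\end{proof}

Assumption 1 of \cite{CL} says that the $x_ax_\alpha$-plane is mapped into the $y_by_\beta$-plane. The proof given there restricts to these planes, which presupposes that the other coordinates do not contribute to $y_b$ and $y_\beta$. In that case $A_0$ is the direct sum of a $2\times2$ block and a complementary block. So $\pi(\{b,\beta\})=\{a,\alpha\}$, and we recover the main theorem of \cite{CL} as the case $k=2$.

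The extra condition matters even for linear maps. Take $y_b=x_a+x_i$ and $y_\beta=x_\alpha$, where $x_i$ is transverse and $0<c_i<c_a$. Then Assumption 1 holds, but $a$ is unmatched. All four pairs of directions are shadowed if $c_i/e_b<c_\alpha/e_\beta$.

\subsection{Generality of Assumption R}\label{sub-general}

\begin{proposition}\label{general}
Assumption R holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\psi$ is linear.
\item[(b)] The leading principal minors of $A_0$ are non-zero. Then $\pi(j)=j$, and condition (i) of Theorem \ref{criterion} reads $\beta<\alpha$.
\item[(c)] $\kappa$ is of type $Z$, $\psi$ is smooth, and the following holds for each direction $x_i$ that is stable at $\xi_1$ and unstable at $\xi_2$. If a product $\prod_{k\in I}x_k$ with $i\notin I$ transforms under $\Sigma$ like $x_i$, then
\begin{equation}\label{spectral}
\sum_{k\in I}c_k>c_i .
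\end{equation}
Here $\pi$ matches each isotypic axis with itself.
\end{enumerate}
\end{proposition}

\begin{proof}
Case (a) is clear. In case (b) take $g=0$ and $A(\zeta)=\int_0^1\mathrm{d}_x\psi(u,tx)\dd t$. All corners have maximal rank near $0$. The last claim of (b) follows from the ordering of the $c_i$ and $e_j$.

In case (c), let $y_j$ and $x_i$ belong to the same isotypic component. By averaging over sign changes, split $\psi_j$ into parts that are even or odd in each $x_k$. A part that is odd exactly in the variables indexed by $I$ is a smooth multiple of $\prod_{k\in I}x_k$. It vanishes unless this product transforms like $x_i$. The parts with $i\in I$ sum to $A_{ji}(\zeta)x_i$. The remaining parts have $|I|\ge2$, so they are $O(|\zeta|^2)$, and $A_{ji}(0)\ne0$ because $A_0$ has rank $\ell$. If $c_i>0$, these parts are also $o(\|x\|^{c_i})$ by (\ref{spectral}). Let $g_i$ be their sum divided by $A_{ji}$. Set all other entries of $A$ and $g$ equal to zero.
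\end{proof}

Case (b) is the generic one when symmetry does not constrain $A_0$. For the symmetry $\Z_2^n$ of (\ref{simplex}) there are no products as in (c), so (\ref{spectral}) is vacuous.

\subsection{Switching in the House network}

The House network of \cite{CL} consists of the cycles $[\xi_1\to\xi_2\to\xi_3]$ and $[\xi_1\to\xi_2\to\xi_4\to\xi_5]$ in the positive orthant of a system (\ref{simplex}) in $\R^5$. Assume that the transverse eigenvalues are negative and that $\xi_1$ and $\xi_2$ are non-resonant. Write $-c_{1k}$ and $e_{2k}$ for their eigenvalues in the direction $x_k$.

\begin{corollary}
There is switching along $[\xi_1\to\xi_2]$ in the House network if and only if $c_{14}/e_{24}<c_{13}/e_{23}$.
\end{corollary}

\begin{proof}
Proposition \ref{general}(c) applies, and the pivots are positive since the orthant is invariant. Labelling directions by their axes, we have $\lambda_5^{\inn}=\infty$, $\lambda_3^{\inn}=\lambda_3^{\out}=c_{13}/e_{23}$ and $\lambda^{\out}_4=c_{14}/e_{24}$. Only the passage from $\xi_3$ to $\xi_4$ imposes a condition.
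\end{proof}

In \cite[Section 3.1]{CL} switching is asserted without this inequality. The difference is due to the contraction of $x_4$ near $\xi_1$. That transverse contraction restricts the image of a local map is also noted in \cite{CG}.

\section{Infinite switching near simple networks}\label{sec-infinite}

Let $\G$ be a strongly connected directed graph on $\{1,\dots,n\}$, $n\ge3$, without one- and two-cycles. We extend (\ref{simplex}) by three coordinates $p_h,q_h,z_h$ for every edge $h$. Fix $0<\gamma\le10^{-3}$. Put $a_{ll}=0$, and for $i\ne l$ put $a_{il}=1$ if $i\to l$ is an edge and $a_{il}=-3$ otherwise. For an edge $h=(l\to j)$ let
\[
b_h(x)=\sum_ib_{hi}x_i^2,\qquad b_{hl}=1,\quad b_{hj}=3-2\gamma,\quad b_{hi}=10\ \text{ for }i\ne l,j .
\]
Let $f_\gamma$ be the cubic vector field
\begin{equation}\label{model}
\begin{aligned}
\dot x_l&=x_l\Big(1-|x|^2+\sum_ia_{il}x_i^2\Big)-\sum_{h\text{ from }l}p_hq_hz_h,\\
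\dot p_h&=-\tfrac14b_h(x)p_h,\qquad \dot q_h=-\tfrac14b_h(x)q_h,\\
\dot z_h&=-\big(\tfrac12b_h(x)+\gamma\big)z_h+x_lp_hq_h\qquad(h\text{ from }l).
\end{aligned}
\end{equation}
It is equivariant under the group $\Gamma$ generated by three families of sign changes: $g_l$ reverses $x_l$ and all $z_h$ with $h$ from $l$; $g_h$ reverses $p_h$ and $z_h$; and $g_h'$ reverses $q_h$ and $z_h$.

\begin{theorem}\label{infinite}
Among smooth $\Gamma$-equivariant vector fields, $f_\gamma$ has a neighbourhood $\U$, in the $C^5$ norm on the ball of radius $3$, with the following properties.
\begin{enumerate}
\item[(a)] Each $f\in\U$ has a heteroclinic network $X$ of type $Z$, with nodes $\xi_l^\pm$ on the $x_l$-axis and four connections $[\xi_i^\pm\to\xi_j^\pm]$ for each edge $i\to j$ of $\G$. All eigenvalues are real and the transverse ones are negative. The network is simple for all $f$ in an open dense subset of $\U$, which contains cubic vector fields.
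\item[(b)] For each $f\in\U$ there is infinite switching near $X$.
\item[(c)] If $\G$ is a cycle, then $X$ is asymptotically stable.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of (a) and (c)]
Let $\Sigma_{ij}$ be generated by all the above sign changes except $g_i$ and $g_j$. It acts on the coordinates other than $x_i,x_j$ by distinct non-trivial characters. So its fixed-point space is the $x_ix_j$-plane, and connections in this plane are of type $Z$. If $i\to j$ is an edge and $R=x_i^2+x_j^2$, then for $f_\gamma$ in this plane
\begin{equation}\label{plane}
\dot R=2R(1-R)-4x_i^2x_j^2,\qquad \frac{\mathrm{d}}{\mathrm{d}t}\log\Big|\frac{x_j}{x_i}\Big|=x_i^2+3x_j^2 .
\end{equation}
The annulus $0.6\le R\le1.5$ is strictly forward invariant, and the four saddle-sink connections follow. They persist under small equivariant perturbations.

By symmetry the linearization at each node is diagonal. For $f_\gamma$ at $\xi_i^\pm$ its entries are $-2$, $a_{il}$ for $l\ne i$, $-b_{hi}/4$ and $-b_{hi}/2-\gamma$. Each non-radial entry can be shifted separately, by adding to the equation of a coordinate a small multiple of $x_i^2$ times that coordinate. This proves (a).

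If $\G$ is a cycle, $X$ is the group orbit of a robust cycle that contains the unstable manifolds of its nodes. By Krupa and Melbourne \cite[Theorem 2.7]{KM}, it is asymptotically stable if $\prod\min(c_j,e_j-t_j)>\prod e_j$. Here $-c_j$, $e_j$ and $t_j$ are the contracting, the expanding and the largest transverse eigenvalue at the $j$-th node. This holds because $c_j\approx3$, $e_j\approx1$ and $t_j<0$.
\end{proof}

For (b) we work in the region $p_h,q_h>0$ and put
\[
Y_h=(p_hq_h)^2,\qquad s_h=\frac{z_h}{p_hq_h}.
\]
By Appendix A, every $f\in\U$ then takes the form
\begin{equation}\label{normal}
\begin{aligned}
\dot x_l&=F_lx_l-W_l,\qquad W_l=\sum_{h\text{ from }l}G_hY_hs_h,\\
\dot p_h&=P_hp_h,\qquad\dot q_h=Q_hq_h,\\
\dot s_h&=-D_hs_h+M_hx_l+\sum_{h'\text{ from }l}K_{hh'}Y_{h'}s_{h'}\qquad(h\text{ from }l).
\end{aligned}
\end{equation}
The coefficients are smooth. For $|x|\le2$, $|s_h|\le3/\gamma$ and small $p_h,q_h$, they are uniformly close to those of $f_\gamma$, namely
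\[
F_l=1-|x|^2+\sum_ia_{il}x_i^2,\quad P_h=Q_h=-\tfrac14b_h(x),
\]
\[
D_h=\gamma,\quad G_h=M_h=1,\quad K_{hh'}=0 .
\]

The mechanism is as follows. For $h=(l\to j)$, the variable $s_h$ records the sign of $x_l$ during a visit to $\xi_l^\pm$. Near $\xi_j^\pm$ the term $Y_hs_h$ decays at rate $3-\gamma$, slightly more slowly than $x_l$. It therefore reverses the sign of $x_l$ if the visit is long enough. By tuning the length of this visit we can prescribe when, and with which sign, $x_l$ next becomes large.

To make this precise we construct trajectories with jumps and then remove the jumps, in the spirit of Lin's method \cite{Lin}. A degree argument for shadowing non-transversal chains is also used by Delshams et al.\ \cite{DSZ}.

\subsection{Trajectories with jumps}

Put $\varepsilon=\gamma/100$. We choose a small $\delta>0$ and a small $\U$, fix $f\in\U$, and then let $T$ be large. Constants $C>0$, and terms $o(1)$ as $T\to\infty$, are uniform in the path, its length and all parameters below.

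Fix a finite path through the nodes $\xi_{v_k}^{\sigma_k}$, $k=0,\dots,N$. The parameters are
\[
x_l^0\in[-\delta,\delta]\quad(l\ne v_0),\qquad \theta_k\in\Big[\frac1{4\gamma},\frac2\gamma\Big]\quad(k=1,\dots,N).
\]
Put $T_0=T$ and $T_k=\theta_kT_{k-1}$. Start at $t_0=0$ with
\[
x_{v_0}=\sigma_0,\qquad x_l=x_l^0,\qquad p_h=q_h=\e^{-T/100},\qquad s_h=0 .
\]
\emph{Step} $k$ begins at time $t_k$ with a \emph{stay} of length $T_k$. If $k<N$, we then reset $x_{v_{k+1}}$ to $\sigma_{k+1}\delta$ and begin a \emph{transit}. The transit ends at the first time $t_{k+1}$ at which $|x_{v_k}|=\delta$.

During the stay only the vertex $v_k$ is \emph{active}, and during the transit $v_k$ and $v_{k+1}$ are. All other vertices are \emph{dormant}. We solve (\ref{normal}) with one change: in all coefficients, and in the terms $M_hx_l$, each dormant $x_l$ is truncated to $[-2\delta,2\delta]$.

\begin{lemma}\label{basic}
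For small $\delta$ and $\U$ and large $T$, this construction is well defined and depends continuously on the parameters. Each transit lasts at most a time $C$, and the following hold.
\begin{enumerate}
\item[(i)] $Y_h$ decreases from $\e^{-T/25}$. Moreover $|s_h|\le3/\gamma$, $|D_h-\gamma|\le\varepsilon$, $G_h,M_h\in[\frac12,2]$ and $|K_{hh'}|\le1$.
\item[(ii)] During stay $k$ we have $\sigma_kx_{v_k}\in[0.7,1.3]$. For $l\ne v_k$ we have $F_l\ge\frac12$ if $v_k\to l$ is an edge, and $F_l\le-\frac12$ otherwise. During transit $k$ we have $\sigma_kx_{v_k}\ge\delta$.
\item[(iii)] For every subinterval $I$ of step $k$, every $l\ne v_k$ and every edge $h$,
\[
\Big|\int_I(F_l-a_{v_kl})\dd t\Big|\le\varepsilon|I|+C,\qquad
\Big|\int_I\Big(\frac{\dot Y_h}{Y_h}+b_{hv_k}\Big)\dd t\Big|\le\varepsilon|I|+C .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call an error small if it can be made less than any given number by shrinking $\delta$ and $\U$ and then increasing $T$. Suppose that the vector of active variables has norm in $[0.7,1.3]$ and that $|s_h|\le3/\gamma$. Then $b_h\ge0.49$, so $p_h$ and $q_h$ decrease and $W_l=o(1)$. At $|s_h|=3/\gamma$ the damping $D_h|s_h|\ge2.97$ exceeds the forcing, which is at most $2.6+o(1)$. So (i) persists.

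During a stay at $j$ we have $\dot x_j=x_j(1-x_j^2)$ up to a small error. Hence $|x_j|$ remains in $[0.7,1.3]$, and after a bounded time it equals $1$ up to a small error. For $l\ne j$ we have $F_l=1-x_j^2+a_{jl}x_j^2$ up to a small error. This gives (ii) and (iii) for stays.

During a transit from $i$ to $j$, the value $|x_j|$ cannot fall below $\delta$, since $F_j$ is close to $1$ there. So (\ref{plane}) holds up to small errors. Thus $R$ remains in $[0.6,1.5]$ and $\log|x_j/x_i|$ grows at rate at least $\frac12$. The level $|x_i|=\delta$ is reached in bounded time. At that time $x_j^2\in[0.59,1.5]$ and $F_i<-1$, so the crossing is transverse and the next stay starts within the required bounds.

Transits contribute at most $C$ to (iii). The equations are locally Lipschitz, and linear in the untruncated dormant variables. Together with transversality, this gives existence and continuity.
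\end{proof}

Since $\theta_k\ge250$, for large $T$ we have
\begin{equation}\label{times}
t_k\le T_k/200 .
\end{equation}
Consider a maximal interval $J=[t',t'']$ on which a vertex $l$ is dormant. Either $t'=0$ and $l\neq v_0$, or $t'=t_k$ and $l=v_{k-1}$ for some $k\ge1$. We pair $J$ with the parameter $x_l^0$ in the first case and with $\theta_k$ in the second. This is a bijection between dormant intervals and parameters.

The interval $J$ ends with some stay $m$. If $m<N$, then $l=v_{m+1}$ and we put $x^*=\sigma_{m+1}\delta$. If $m=N$, we put $x^*=0$. With $E(t,\tau)=\exp(-\int_t^\tau F_l)$, we have on $J$
\begin{equation}\label{voc}
x_l(\tau)E(t,\tau)=x_l(t)-\int_t^\tau W_l(u)E(t,u)\dd u .
\end{equation}
So $x_l$ arrives at $x^*$ at time $t''$ if and only if the \emph{defect}
\[
\Delta_J=x_l(t')-\int_JW_l(u)E(t',u)\dd u-x^*E(t',t'')
\]
vanishes.

Every step lasts at least $T$, so the constants in Lemma \ref{basic}(iii) can be absorbed into the rates when we sum over complete steps. Hence
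\begin{equation}\label{growth}
E(t,\tau)\le C\e^{(3+\gamma/2)(\tau-t)}\qquad(t\le\tau\text{ in }J).
\end{equation}
By Lemma \ref{basic}(ii), (\ref{times}) and (\ref{growth}),
\begin{equation}\label{target}
|x^*|E(t,t'')\le\delta\e^{-(t''-t)/2}\ \text{ if }t\ge t_m,\qquad |x^*|E(t,t'')=o(1)\ \text{ if }t\le t_m .
\end{equation}

For an edge $h$ from $l$, call a step $k$ that meets the interior of $J$ \emph{slow} if $h=(l\to v_k)$, and \emph{fast} otherwise. Two consecutive steps are never both slow.

\begin{lemma}\label{tail}
Let $t\le\bar t$ be in $J$. If $t$ lies in the first tenth of the stay of a fast step, then
\[
\int_{\bar t}^{t''}Y_h(u)E(\bar t,u)\dd u\le CY_h(t).
\]
If $t=t_k$ and step $k$ is slow, the same holds with an extra factor $\e^{(3\gamma+\varepsilon)T_k}$ on the right.
\end{lemma}

\begin{proof}
Up to $C$ per step, the function $\log Y_h(u)+(3+\gamma)u$ falls at rate at least $6.99$ in fast steps and rises at rate at most $3\gamma+\varepsilon$ in slow ones. In a slow step $k\ge1$ it thus rises by at most $6.02\,T_{k-1}+C$. In the last nine tenths of a preceding fast stay it has fallen by at least $6.29\,T_{k-1}-C$. In the first case of the lemma this gives
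\[
Y_h(u)\le CY_h(t)\e^{-(3+\gamma)(u-t)}\qquad(t\le u\le t'').
\]
In the second case only the rise during step $k$ is not compensated, which gives the extra factor. Now multiply by (\ref{growth}) and integrate.
\end{proof}

It follows that
\begin{equation}\label{small}
\int_t^{t''}|W_l(u)|E(t,u)\dd u=o(1)\quad\text{if $t$ is beyond the first step of $J$, or if $t'=0$.}
\end{equation}
Indeed, beyond the first step either the current or the previous step is fast for $h$. In step $0$ we use $Y_h(0)\e^{(3\gamma+\varepsilon)T}=o(1)$.

\subsection{Removing the jumps}

\begin{lemma}\label{zero}
For large $T$ there are parameters for which all defects vanish.
\end{lemma}

\begin{proof}
We use the Poincar\'e--Miranda theorem \cite{Ku}: a continuous map on a box has a zero if each component has opposite signs on the corresponding pair of opposite faces. If $t'=0$, then $\Delta_J=x_l^0+o(1)$ by (\ref{target}) and (\ref{small}), which has the required signs.

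Now let $t'=t_k$, $l=v_{k-1}$, $\sigma=\sigma_{k-1}$ and $h=(l\to v_k)$. Step $k$ is fast for all other edges from $l$. By Lemma \ref{tail} and (\ref{target}),
\begin{equation}\label{defect}
\sigma\Delta_J=\delta-\int_JG_hY_h\,\sigma s_h\,E(t_k,u)\dd u+o(1).
\end{equation}

\emph{The face $\theta_k=1/(4\gamma)$.} Since $b_{hl}=1$, we have $Y_h(t_k)\le C\e^{-(1-\varepsilon)T_{k-1}}$. Also $(3\gamma+\varepsilon)T_k\le0.76\,T_{k-1}$. By Lemma \ref{tail} the integral in (\ref{defect}) is $o(1)$, so $\sigma\Delta_J>0$.

\emph{The face $\theta_k=2/\gamma$.} We show that the integral tends to $+\infty$. During stay $k-1$ we have $\sigma\dot s_h\ge-D_h\sigma s_h+0.3$, so $\sigma s_h\ge1$ at its end. During the following transit $\sigma\dot s_h\ge-D_h\sigma s_h$. Hence $\sigma s_h(t_k)\ge1/C$.

Let $I=J\cap[t_k,t_k+2T_k]$, an interval that meets only steps $k$ and $k+1$. For every edge $h'$ from $l$ and $t\in I$, we have $Y_{h'}(t)\le o(1)\e^{-2.9(t-t_k)}$. In the integrated sense of Lemma \ref{basic}(iii), $F_l$ is at most $-2.9$ in step $k$ and at most $1.1$ in step $k+1$. Since $\sigma x_l(t_k)>0$, (\ref{voc}) gives $\sigma x_l(t)\ge-o(1)\e^{-2.8(t-t_k)}$ in step $k$, and $\sigma x_l(t)\ge-o(1)\e^{-1.7T_k}$ on the rest of $I$. The truncation of $x_l$ obeys the same bounds. Thus on $I$
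\[
\sigma\dot s_h\ge-D_h\sigma s_h-o(1)\e^{-(t-t_k)/2},
\]
and therefore
\[
\sigma s_h(t)\ge C^{-1}\e^{-(\gamma+\varepsilon)(t-t_k)} .
\]
In particular, the integrand in (\ref{defect}) is positive on $I$. By Lemma \ref{basic}(iii) and (\ref{times}),
\[
\log Y_h(t_k)\ge-T/25-11\,t_{k-1}-1.01\,T_{k-1}\ge-1.2\,T_{k-1}.
\]
As $\G$ has no two-cycles, $a_{v_kl}=-3$. So on the last unit interval of stay $k$ the integrand is at least
\[
C^{-1}Y_h(t_k)\,\e^{(2\gamma-2\varepsilon)T_k}\,\e^{-(\gamma+\varepsilon)T_k}\ge C^{-1}\e^{0.74\,T_{k-1}} .
\]

If $J\ne I$, then $t=t_k+2T_k$ lies in the first tenth of stay $k+1$, which is fast for $h$. By Lemma \ref{tail}, the contribution of $J\setminus I$ is at most
\[
CY_h(t)E(t_k,t)\le C\e^{(2\gamma+2\varepsilon)T_k-6.9\,T_k}=o(1)
\]
in absolute value. Hence $\sigma\Delta_J<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}(b)]
Take parameters as in Lemma \ref{zero}. Then the resets change nothing. Consider a dormant interval $J$ of $l$. If $t'=t_k$ with $k\ge1$, then $F_l\le-\frac12$ during stay $k$. So
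\[
|x_l(t)|\le\delta\e^{-(t-t_k)/2}+o(1)
\]
during that stay, and $x_l=o(1)$ during the following transit. At all other times of any dormant interval, (\ref{voc}) and (\ref{small}) give
\[
|x_l(t)|\le|x^*|E(t,t'')+o(1).
\]
By (\ref{target}), every dormant variable is bounded by $\delta+o(1)$. So no truncation takes place, and we have a trajectory of $f$.

Let $\tau_k$ be the midpoint of stay $k$. The same bounds show that on $[\tau_k,\tau_{k+1}]$ all of the original coordinates except $x_{v_k}$ and $x_{v_{k+1}}$ are $o(1)$. We claim that, given $\eta>0$, for large $T$ the trajectory $\eta$-follows the path with these times, uniformly over all finite paths.

To see this, take any sequence $T\to\infty$, with arbitrary paths, indices $k$ and times $t\in[\tau_k,\tau_{k+1}]$. Passing to a subsequence, we may assume that the $k$-th connection $\kappa$ is fixed and that the trajectories, shifted by $t$, converge locally uniformly to a complete trajectory. We may also assume that the distance from $t$ to transit $k$ tends to infinity or is bounded.

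In the first case, which includes $t=\tau_k$ and $t=\tau_{k+1}$, the limit stays in a segment $0.7\le\pm x_j\le1.3$ of an axis. The only complete trajectory in this segment is the node, so the limit is the corresponding end of $\kappa$. In the second case the limit lies in the plane of $\kappa$. In backward time it approaches the segment containing the initial node of $\kappa$, hence that node, and it passes through $x_{v_{k+1}}=\sigma_{k+1}\delta$. So it is $\kappa$. This proves the claim.

Finally, let an infinite path and $\eta$ be given. Fix $T$ as in the claim and apply it to the initial segments of the path. The initial points lie in a compact set, each $\tau_k$ is bounded independently of $N$, and $\tau_{k+1}-\tau_k\ge T$. By a diagonal argument, the initial points and all the $\tau_k$ converge along a subsequence. The limit trajectory $2\eta$-follows the infinite path.
\end{proof}

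\subsection{The Kirk and Silber graph}

Let $\G$ have the edges $1\to2$, $2\to3$, $2\to4$, $3\to1$ and $4\to1$. The invariant subspace $p=q=z=0$ of $\R^{19}$ then contains a Kirk and Silber network. Assumption 1 of \cite{CL} holds along $[\xi_1\to\xi_2]$, and the linear parts of all global maps are diagonal. Nevertheless, by Theorem \ref{infinite} there is infinite switching for every $f\in\U$. Taking $f$ with simple non-resonant eigenvalues, we see that Assumption R cannot be omitted from Theorem \ref{criterion} or Corollary \ref{count}.

Condition (\ref{spectral}) fails here only narrowly. A product of other coordinates that transforms under $\Sigma_{12}$ like $x_3$ must contain $p_hq_hz_h$ with $h=(3\to1)$. For $f_\gamma$ the decay rates of these three factors at $\xi_1$ add up to $3-\gamma$, while that of $x_3$ is $3$. The same is true for $x_4$.

If we raise $b_{h1}$ from $3-2\gamma$ to $3$ for these two edges, the sum becomes $3+\gamma$ and (\ref{spectral}) holds. For all nearby equivariant vector fields with simple non-resonant eigenvalues, Corollary \ref{count} then excludes switching even along $[\xi_1\to\xi_2]$. Since $\gamma$ is arbitrarily small, (\ref{spectral}) cannot be weakened by any fixed margin.

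\section{Concluding remarks}\label{conclusion}

Under Assumption R, switching along a connection is decided by the eigenvalues and by one Gaussian elimination. Without it, neither the graph, nor real simple eigenvalues, nor type $Z$ symmetry, nor asymptotic stability prevents infinite switching. The cause in our examples is a product of transverse variables that decays more slowly than a contracting variable of the same symmetry type. Such products are absent for the symmetry $\Z_2^n$ of (\ref{simplex}), so Theorem \ref{infinite} does not bear on the results of \cite{Aguiar,CG} for simplex and replicator systems.

We have not given a criterion for connections that violate Assumption R, where higher order terms can decide the outcome. Nor have we determined the least dimension in which a simple network has infinite switching. Our smallest example, the three-cycle, lies in $\R^{12}$.

\subsection*{A \hspace{.2cm} Equivariant vector fields near $f_\gamma$}

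We derive (\ref{normal}). By averaging over sign changes, split each component of $f$ into parts that are even or odd in each single coordinate. A part that is odd in $d$ given coordinates is their product times a smooth function. By Hadamard's lemma this function is an integral of a derivative of order $d$, so it is bounded by the $C^d$ norm of the part. Equivariance restricts the non-zero parts as follows, where $h$ is an edge from $l$.
\begin{itemize}
\item A part of $\dot x_l$ is odd in $x_l$ or in some $z_h$, because of $g_l$. In the second case it is also odd in $p_h$ and $q_h$, because of $g_h$ and $g'_h$.
\item A part of $\dot p_h$ is odd in $p_h$, or in both $q_h$ and $z_h$. The same holds for $\dot q_h$ with $p_h$ and $q_h$ exchanged.
\item A part of $\dot z_h$ that is even in $z_h$ is odd in $p_h$ and $q_h$. It is also odd in $x_l$, or in all of $p_{h'},q_{h'},z_{h'}$ for another edge $h'$ from $l$.
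\end{itemize}
Assigning each part to the first alternative that applies, with a fixed order of the edges, we obtain
\begin{align*}
\dot x_l&=F_lx_l-\sum_{h\text{ from }l}G_hp_hq_hz_h,\\
\dot p_h&=H_hp_h+\tilde H_hq_hz_h,\qquad \dot q_h=H'_hq_h+\tilde H'_hp_hz_h,\\
\dot z_h&=L_hz_h+p_hq_h\Big(M_hx_l+\sum_{h'\text{ from }l}K_{hh'}p_{h'}q_{h'}z_{h'}\Big).
\end{align*}
The coefficients depend linearly on $f$, and continuously from the $C^5$ norm to the uniform norm. Substituting $z_h=p_hq_hs_h$ gives (\ref{normal}) with
\[
P_h=H_h+\tilde H_hq_h^2s_h,\qquad Q_h=H'_h+\tilde H'_hp_h^2s_h,\qquad D_h=P_h+Q_h-L_h .
\]
For $f_\gamma$ these are the coefficients listed after (\ref{normal}).

\end{document}
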